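\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\rt}[1]{\langle #1 \rangle}

\title{Ribbon surfaces for alternating 3-braid closures from braid words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Brejevs's theorem that four infinite families of alternating 3-braid closures bound ribbon surfaces of Euler characteristic one, with the same bounds on the number of 1-handles. Three of the families consist of products of two conjugates of powers of a generator, and two local band moves suffice for all four.
\end{abstract}

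\maketitle

\section{Introduction}

Let $\sigma_1,\sigma_2$ be the Artin generators of the braid group $B_3$, and put $x=\sigma_1$ and $y=\sigma_2^{-1}$, so that positive words in $x$ and $y$ are alternating braids. A string of integers $\mathbf a=(a_1,\dots,a_s)$ with all $a_i\geqslant2$ and some $a_i\geqslant 3$ is called the \emph{associated string} of the braid
\[
\tag{$\star$}
\beta = xy^{a_1-2}\,xy^{a_2-2}\cdots xy^{a_s-2}.
\]
Every alternating 3-braid closure of non-zero determinant is such a closure $\widehat\beta$. The unoriented link $\widehat\beta$ depends on $\mathbf a$ only up to rotation and reversal. Write $2^{[m]}$ for a run of $m$ twos. A non-empty string $\mathbf b$ with entries at least $2$, and its \emph{linear dual} $\mathbf c$, have the forms
\begin{equation}\label{eq:dual}
\begin{aligned}
\mathbf b&=(2^{[m_1]},3+n_1,\dots,2^{[m_{j-1}]},3+n_{j-1},2^{[m_j]},2+n_j),\\
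\mathbf c&=(2+m_1,2^{[n_1]},3+m_2,2^{[n_2]},\dots,3+m_j,2^{[n_j]}),
\end{aligned}
\end{equation}
with $j\geqslant1$ and $m_i,n_i\geqslant0$. By convention, the linear dual of $(1)$ is empty.

A \emph{slice surface} for a link $L\subset S^3$ is a smooth, properly embedded surface in $D^4$ with boundary $L$ and without closed components. It may be disconnected or non-orientable. It is a \emph{ribbon surface} if, after an isotopy, the radius function decomposes it into 0- and 1-handles. In the terminology of Donald and Owens~\cite{DO}, $L$ is \emph{$\chi$-slice} or \emph{$\chi$-ribbon} when it has a surface of the corresponding kind with Euler characteristic one.

If $\widehat\beta$ is $\chi$-slice, then its double branched cover bounds a rational ball~\cite{DO}. Simone~\cite{Sim} proved that the cover bounds such a ball exactly when, up to mirroring $\widehat\beta$, the string $\mathbf a$ belongs to one of the following sets, in which $(b_1,\dots,b_k)$ and $(c_1,\dots,c_l)$ are linear duals:
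\begin{itemize}
\item $\cS_{2a}=\{(b_1+3,b_2,\dots,b_k,2,c_l,\dots,c_1)\}$;
\item $\cS_{2b}=\{(3+m,b_1,\dots,b_{k-1},b_k+1,2^{[m]},c_l+1,c_{l-1},\dots,c_1)\mid m\geqslant0,\ k+l\geqslant2\}$;
\item $\cS_{2c}=\{(b_1+1,b_2,\dots,b_{k-1},b_k+1,c_1,\dots,c_l)\mid k+l\geqslant2\}$, with first entry $b_1+2$ if $k=1$;
\item $\cS_{2d}=\{(2,2+m,2,3,2^{[m-1]},3,4)\mid m\geqslant1\}\cup\{(2,2,2,4,4)\}$;
\item $\cS_{2e}=\{(2,b_1+1,b_2,\dots,b_k,2,c_l,\dots,c_2,c_1+1,2)\mid k+l\geqslant3\}\cup\{(2,2,2,3)\}$.
\end{itemize}

Brejevs~\cite{Bre} showed that all links from $\cS_{2a}\cup\cS_{2b}\cup\cS_{2d}\cup\cS_{2e}$ are $\chi$-ribbon. His proof treats the families one at a time, using bands located with the algorithm of Owens and Swenton~\cite{OS} and following each through a sequence of link diagrams. Brejevs and Simone~\cite{BS} later extended the result to non-alternating quasi-alternating 3-braid links. For knots, Lisca~\cite{Lis17} had proved that a 3-braid knot of finite concordance order is ribbon or amphichiral, and Brejevs and K\"ose~\cite{BK} described his two ribbon families as closures of braids $\gamma\sigma_2^{\pm1}\gamma^{-1}\sigma_2^{\pm1}$, with independent signs.

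In Section~\ref{sec:ribbons} we reprove Brejevs's theorem by calculating with braid words. The braids from $\cS_{2a}$, $\cS_{2b}$ and $\cS_{2e}$ all turn out to be conjugate to braids $\sigma_1^{p}v\sigma_1^{-q}v^{-1}$. In this form the bands can be seen at once, and they do not depend on $v$. The band used for $\cS_{2e}$ is a special case of one that also settles $\cS_{2d}$. In Section~\ref{sec:2c} we treat the remaining infinite ribbon family of~\cite{Bre}, which lies in $\cS_{2c}$. That paper also contains computer calculations for individual links from $\cS_{2c}$, including a proof that three knots are not slice. These are a separate matter, and we do not reprove them.

\section{Ribbon surfaces for $\cS_{2a}\cup\cS_{2b}\cup\cS_{2d}\cup\cS_{2e}$}
\label{sec:ribbons}

A \emph{band move} takes an embedded rectangle that meets a link in two opposite sides and replaces those sides by the other two. The reverse of a band move is again a band move. If $h$ band moves turn $L$ into the $(h+1)$-component unlink, then capping off the unlink with discs gives a ribbon surface for $L$ with $h$ 1-handles and Euler characteristic one.

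We record diagrams on $S^2$ by their \emph{Tait graphs}, which have a vertex for each black region of a chessboard colouring and an edge of sign $\pm1$ for each crossing. For the closure of a word in $x^{\pm1}$ and $y^{\pm1}$, with the outer region white, the graph consists of a \emph{rim} cycle around a \emph{hub} vertex. Reading the word, each letter $x^{\pm1}$ gives the next rim edge, and each letter $y^{\pm1}$ gives a \emph{spoke} from the current rim vertex to the hub. The sign of each edge is the exponent of its letter. We use three standard facts; see~\cite{GK93,GK97} for the last two.
\begin{enumerate}
\item[(T1)] Adding an edge across a face is a band move along a half-twisted band. Merging two vertices across a face is a band move along a flat band.
\item[(T2)] A triangular face whose signs are not all equal may be replaced by a three-pronged star, in which the prong at each corner has minus the sign of the opposite side. This is the Reidemeister III move.
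\item[(T3)] Consider a subgraph that lies in a disc and meets the rest of the graph only in two terminals. Call it \emph{rational} if it is built from one edge by repeatedly adding one edge in series or in parallel. Its \emph{conductance} is found by giving each edge its sign as conductance, adding conductances in parallel and adding their reciprocals in series. Such a subgraph represents a rational tangle whose fraction is the conductance. By Conway's classification of rational tangles~\cite{Con}, rational subgraphs of equal conductance are interchangeable, and one of conductance $0$ may be erased, leaving its terminals.
\end{enumerate}
We allow words to contain a letter $\rt r$, which stands for a rational subgraph of conductance $r$ in the position of a spoke. By (T3), we have $\rt k=y^k$ and $y^j\rt r y^k=\rt{r+j+k}$ for integers $j,k$. The symbol $\sim$ denotes conjugacy of braids, or cyclic rotation of words.

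\begin{thm}[{\cite[Proposition 2.1]{Bre}}]\label{thm:main}
Let $\beta$ have associated string $\mathbf a$. If $\mathbf a\in\cS_{2a}\cup\cS_{2d}\cup\cS_{2e}$, then one band move turns $\widehat\beta$ into the two-component unlink. If $\mathbf a\in\cS_{2b}$, then two band moves turn $\widehat\beta$ into the three-component unlink. Hence $\widehat\beta$ bounds a ribbon surface of Euler characteristic one, with one 1-handle in the first case and two in the second.
\end{thm}

The starting point is that linear duality is inversion, up to conjugation by the half-twist
\[
\Delta=xy^{-1}x=y^{-1}xy^{-1}.
\]
This is the algebraic form of the cancellation of dual sub-braids in~\cite{Bre}, which is credited there to Lisca~\cite{Lis07} and Lecuona~\cite{Lec}. A calculation like the one below was made for a non-alternating family in~\cite[Section 3]{BK}. Recall that conjugation by $\Delta^{\pm1}$ exchanges $x$ with $y^{-1}$. Thus
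\[
w^*:=\Delta^{-1}w^{-1}\Delta
\]
is the word $w$ read backwards with $x$ and $y$ exchanged.

\begin{lem}\label{lem:form}
If $\mathbf a\in\cS_{2a}\cup\cS_{2b}\cup\cS_{2e}$, then $\beta\sim x^{p}vx^{-q}v^{-1}$ for some $v\in B_3$. Here $(p,q)$ is $(1,1)$ for $\cS_{2a}$, $(m+2,m+2)$ for $\cS_{2b}$, and $(4,1)$ for $\cS_{2e}$.
\end{lem}

\begin{proof}
Let $xw$ be the subword of $(\star)$ given by a substring $(b_1,\dots,b_k)$. In the notation of~\eqref{eq:dual},
\[
w=x^{m_1}y^{n_1}\,(yx)\,x^{m_2}y^{n_2}\,(yx)\cdots(yx)\,x^{m_j}y^{n_j}.
\]
The corresponding word for $(c_1,\dots,c_l)$ is $w$ with $x$ and $y$ exchanged, which is Riemenschneider's point rule~\cite{Rie}. So the reversed string $(c_l,\dots,c_1)$ gives the subword $xw^*$. Put $P_n=yx^{n-1}y$ and $Q_n=xy^{n-1}x$. Reading off $(\star)$, we get
\begin{align*}
\cS_{2a}:&\quad \beta= xy^3w\cdot x\cdot xw^* &&\sim\ P_1\,(yw)\,Q_1\,(yw)^*,\\
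\cS_{2b}:&\quad \beta= xy^{m+1}\cdot xwy\cdot x^m\cdot xyw^* &&\sim\ P_{m+2}\,w^*\,Q_{m+2}\,w,\\
\cS_{2e}:&\quad \beta= x\cdot xyw\cdot x\cdot xw^*y\cdot x &&\sim\ P_4\,w\,Q_1\,w^*.
\end{align*}
The string $(4,2)\in\cS_{2a}$, where $\mathbf b=(1)$, and the string $(2,2,2,3)\in\cS_{2e}$ fit these formulas with $w=y^{-1}$ and $w^*=x^{-1}$. In every case, then, $\beta$ is conjugate to a braid
\[
P_p\,u\,Q_q\,u^*\ \sim\ (\Delta P_p)\,u\,(Q_q\Delta^{-1})\,u^{-1}.
\]
Finally, $\Delta P_p=y^{-1}x^py$ is conjugate to $x^p$, and $Q_q\Delta^{-1}=xy^qx^{-1}$ is conjugate to $x^{-q}$.
\end{proof}

We need one flat band and one half-twisted band. The first produces the torus link summands that also occur in Brejevs's treatment of $\cS_{2b}$. For $k=0$, the second is the familiar realisation of a 4-move by a band.

\begin{lem}\label{lem:bands}
Each of the following is achieved by one band move.
\begin{enumerate}
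\item[(a)] Deleting a subword $x^n$ and forming the connected sum with the torus link $T(2,n)$ along either one of the two strands that were twisted.
\item[(b)] Replacing a subword $xy^kx$, where $k\geqslant0$, by $x^{-1}\rt{\frac{k}{k+1}}x^{-1}$. In particular, $x^2$ may be replaced by $x^{-2}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Draw $x^n$ as a horizontal twist box, and join its two upper ends by a flat band running just above it. One side of the band lets the upper strand bypass the box. The other side closes up the top of the box, which becomes a summand $T(2,n)$ on the lower strand. A band just below the box puts the summand on the upper strand instead.

(b) Let $A,M,B$ be the rim path of $xy^kx$, so that $M$ carries the $k$ spokes. Join $A$ to $B$ by a negative edge across the outer face, and apply (T2) to the triangle $AMB$, as in Figure~\ref{fig:band}. The centre $Z$ of the star has negative edges to $A$ and $B$, which form the new rim path $x^{-2}$. It is joined to the hub by the positive edge $ZM$ in series with the $k$ spokes, a rational subgraph of conductance $k/(k+1)$. For $k=0$, the edge $ZM$ is just a removable kink.
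\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[v/.style={circle,fill,inner sep=1.3pt},every label/.style={font=\small}]
\begin{scope}
\node[v,label=left:$A$] (a) at (0,1) {};
\node[v,label=above:$M$] (m) at (1,1) {};
\node[v,label=right:$B$] (b) at (2,1) {};
\node[v,label=below:hub] (h) at (1,0) {};
\draw (a)--(m)--(b) (m) to[bend left] (h) (m) to[bend right] (h);
\end{scope}
\draw[->] (2.9,1)--node[above]{\small band}(3.9,1);
\begin{scope}[xshift=4.8cm]
\node[v,label=left:$A$] (a) at (0,1) {};
\node[v,label=above:$M$] (m) at (1,1) {};
\node[v,label=right:$B$] (b) at (2,1) {};
\node[v,label=below:hub] (h) at (1,0) {};
\draw (a)--(m)--(b) (m) to[bend left] (h) (m) to[bend right] (h);
\draw[dashed] (a) .. controls (0.3,2.1) and (1.7,2.1) .. (b);
\end{scope}
\draw[->] (7.7,1)--node[above]{\small (T2)}(8.7,1);
\begin{scope}[xshift=9.6cm]
\node[v,label=left:$A$] (a) at (0,1) {};
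\node[v,label=above:$Z$] (z) at (1,1.6) {};
\node[v,label=right:$M$] (m) at (1,0.85) {};
\node[v,label=right:$B$] (b) at (2,1) {};
\node[v,label=below:hub] (h) at (1,0) {};
\draw[dashed] (a)--(z)--(b);
\draw (z)--(m) (m) to[bend left] (h) (m) to[bend right] (h);
\end{scope}
\end{tikzpicture}
\caption{Lemma~\ref{lem:bands}(b) for $k=2$. Negative edges are dashed.}
\label{fig:band}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{The families $\cS_{2a}$ and $\cS_{2b}$.} By Lemma~\ref{lem:form}, $\beta\sim x^ng$ with $g=vx^{-n}v^{-1}$, where $n=1$ for $\cS_{2a}$. The closure of $g$ is the split union of $T(2,-n)$ and an unknot $O$. Since $O$ is the closure of a single strand of $g$, at least one of the two strands twisted by $x^n$ lies on $T(2,-n)$. Applying Lemma~\ref{lem:bands}(a) to that strand gives
\[
L_n=\bigl(T(2,n)\,\#\,T(2,-n)\bigr)\sqcup O.
\]
This link does not depend on $v$: the sum respects the braid orientations, and for even $n$ the two components of $T(2,\pm n)$ are interchangeable. For $n=1$ it is the two-component unlink. For any $n$, the same argument with $v=1$ shows that $L_n$ is one band move away from the closure of $x^nx^{-n}$, which is the three-component unlink.

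\smallskip
\emph{The family $\cS_{2e}$.} By Lemma~\ref{lem:form}, $\beta\sim x^2\cdot x^2\cdot vx^{-1}v^{-1}$. Use Lemma~\ref{lem:bands}(b) to replace the first $x^2$ by $x^{-2}$. What remains is conjugate to $x^{-1}$, whose closure is the two-component unlink.

\smallskip
\emph{The family $\cS_{2d}$.} Here
\[
\beta=x^2y^mx^2yx^myxy^2\ \sim\ y^mx^2yx^my\,(xy^2x)\,x,
\]
where $m=0$ gives the string $(2,2,2,4,4)$. Apply Lemma~\ref{lem:bands}(b) to the bracketed subword. The braid relation gives $x(yx^{-1})=(yx^{-1})y^{-1}$, so the result is
\[
y^mx^2y\,(x^myx^{-1})\,\rt{\tfrac23}
\ =\ y^mx^2y^2x^{-1}y^{-m}\rt{\tfrac23}
\ \sim\ x^2y^2x^{-1}\rt{\tfrac23}.
\]
In the Tait graph of the last word, let $U$ and $V$ be the rim vertices carrying $y^2$ and $\rt{\frac23}$. The rim is a rational subgraph between $U$ and $V$ of conductance $\frac12-1=-\frac12$, so we may replace it by a path of two negative edges. The whole graph is now rational between $U$ and the hub: it consists of $\rt{\frac23}$, then two negative edges in series, then two positive edges in parallel. Its conductance is
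\[
\bigl(\tfrac32-2\bigr)^{-1}+2=0.
\]
By (T3) it reduces to two isolated vertices, which represent the two-component unlink.
\end{proof}

\section{The case of a family in $\cS_{2c}$}
\label{sec:2c}

Not all links from $\cS_{2c}$ are $\chi$-slice, but Brejevs found an infinite $\chi$-ribbon family among them~\cite[Section 3]{Bre}. As in his argument and in the case of $\cS_{2d}$, a band allows two opposite twist regions to cancel.

\begin{prop}
If $\beta$ has associated string $(3+m,3,3,2^{[m]},3,3)$ with $m\geqslant0$, then one band move turns $\widehat\beta$ into the two-component unlink.
\end{prop}

\begin{proof}
Put $n=m+1$, so that $\beta\sim x^n(yx)^2y^n(xy)^2$. We have
\[
x^n=\Delta^{-1}y^{-n}\Delta,\qquad
\Delta(yx)^2=y^{-1}x^2yx,\qquad
(xy)^2\Delta^{-1}=xy\,\Delta^{-1}y^{-1}x^{-1}=xy^2x^{-2}.
\]
Hence $\beta\sim y^{-n-1}\,(x^2yx)\,y^n\,xy^2x^{-2}$. Merge the two ends of the rim path of the bracketed subword across the outer face, which is a band move by (T1). The subword becomes a rational subgraph in the position of a spoke. It consists of $x^2$ in parallel with $x$, followed by one spoke in series, so its conductance is $(\frac23+1)^{-1}=\frac35$. Since $y^{-n-1}\rt{\frac35}y^n=\rt{-\frac25}$, we obtain the closure of $xy^2x^{-2}\rt{-\frac25}$.

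We finish as for $\cS_{2d}$. The rim has conductance $1-\frac12=\frac12$ and may be replaced by a path of two positive edges. The whole graph is then rational with conductance $(-\frac52+2)^{-1}+2=0$, so it represents the two-component unlink.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bre} V. Brejevs, \emph{On slice alternating 3-braid closures}, Pacific J. Math. \textbf{324} (2023), 49--70. arXiv:2012.00577.

\bibitem{BK} V. Brejevs and F. C. K\"ose, \emph{On the symmetric braid index of ribbon knots}, arXiv:2410.14884.

\bibitem{BS} V. Brejevs and J. Simone, \emph{On chain link surgeries bounding rational homology balls and $\chi$-slice 3-braid closures}, arXiv:2301.06573.

\bibitem{Con} J. H. Conway, \emph{An enumeration of knots and links, and some of their algebraic properties}, in: Computational Problems in Abstract Algebra, Pergamon, 1970, 329--358.

\bibitem{DO} A. Donald and B. Owens, \emph{Concordance groups of links}, Algebr. Geom. Topol. \textbf{12} (2012), 2069--2093.

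\bibitem{GK93} J. R. Goldman and L. H. Kauffman, \emph{Knots, tangles, and electrical networks}, Adv. in Appl. Math. \textbf{14} (1993), 267--306.

\bibitem{GK97} J. R. Goldman and L. H. Kauffman, \emph{Rational tangles}, Adv. in Appl. Math. \textbf{18} (1997), 300--332.

\bibitem{Lec} A. G. Lecuona, \emph{On the slice-ribbon conjecture for Montesinos knots}, Trans. Amer. Math. Soc. \textbf{364} (2012), 233--285.

\bibitem{Lis07} P. Lisca, \emph{Lens spaces, rational balls and the ribbon conjecture}, Geom. Topol. \textbf{11} (2007), 429--472.

\bibitem{Lis17} P. Lisca, \emph{On 3-braid knots of finite concordance order}, Trans. Amer. Math. Soc. \textbf{369} (2017), 5087--5112.

\bibitem{OS} B. Owens and F. Swenton, \emph{An algorithm to find ribbon disks for alternating knots}, arXiv:2102.11778.

\bibitem{Rie} O. Riemenschneider, \emph{Deformationen von Quotientensingularit\"aten (nach zyklischen Gruppen)}, Math. Ann. \textbf{209} (1974), 211--248.

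\bibitem{Sim} J. Simone, \emph{Classification of torus bundles that bound rational homology circles}, arXiv:2006.14986.

\end{thebibliography}

\end{document}
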